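\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\Bd}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dW}{d_{\mathrm W}}
\newcommand{\tZ}{\widetilde Z}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf\Large Product-form steady-state for generalized Jackson networks\\ in multi-scale heavy traffic:\\ minimal assumptions and the sharp rate}
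\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dai, Glynn and Xu showed that the scaled steady-state queue lengths of a $J$-station generalized Jackson network converge to independent exponential random variables when station $j$ has spare capacity of order $r^j$ and the primitive distributions have more than $J+1$ moments. We prove that finite second moments are necessary and sufficient, and that the loads may separate at any speed. When the limit is nondegenerate, we give a Wasserstein error bound whose order cannot be improved. For arbitrary loads, we identify every heavy traffic limit as a product of stationary laws of reflecting Brownian motions. The means converge in all cases.
\end{abstract}

\section{Introduction}

In the open networks of Jackson \cite{Jack}, interarrival and service times are exponential and the steady-state queue lengths $Z_1,\dots,Z_J$ are independent. A generalized Jackson network (GJN) allows general distributions, and independence is then usually lost. Dai, Glynn and Xu \cite{DGX} discovered that it returns when the stations are heavily loaded to very different degrees. Let $\rho_j$ be the traffic intensity of station $j$ and $\delta_j$ its spare capacity. They proved that
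\begin{equation}\label{eq:pf}
\big((1-\rho_1)Z_1,\dots,(1-\rho_J)Z_J\big)\Rightarrow(d_1E_1,\dots,d_JE_J),
\end{equation}
where the $E_j$ are independent exponential random variables with mean one and the $d_j$ are explicit. Their theorem requires $\delta_j=b_jr^j$ with $r\to0$, and finite moments of an order greater than $J+1$. They asked how far each of these two conditions can be relaxed.

In this paper we answer both questions and determine the rate of convergence. The limit \eqref{eq:pf} holds, together with convergence of the means, as soon as second moments are finite and
\begin{equation}\label{eq:sep}
\delta_1\to0,\qquad \epsilon:=\max_{j<J}\delta_{j+1}/\delta_j\to0 .
\end{equation}
If all $d_j>0$, the Wasserstein distance between the two sides of \eqref{eq:pf} is at most
\begin{equation}\label{eq:intro}
C\Big(\epsilon+\sum_T\E\big[T^2\min(1,\delta_1T)\big]\Big),
\end{equation}
where $T$ ranges over the unitized interarrival and service times (Theorem~\ref{thm:rate}). Neither term can be reduced. With third moments and $\delta_j=b_jr^j$, the error is of exact order $r$. If one second moment is infinite, the left side of \eqref{eq:pf} is not even tight (Theorem~\ref{thm:nec}).

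We also remove \eqref{eq:sep} altogether. Along a subsequence, the bottleneck stations fall into blocks with comparable spare capacities. The blocks become independent, and each converges to the stationary law of a reflecting Brownian motion (RBM); see Theorem~\ref{thm:block}. It follows that the Brownian model of \cite{HW} is asymptotically exact at every station, however unbalanced the loads are. For a network with nonsingular covariance, it also follows that \eqref{eq:pf} holds exactly when every block is skew symmetric.

Conventional heavy traffic is the case of a single block. There the process limit is due to Reiman \cite{Reim}, and steady-state convergence to Gamarnik and Zeevi \cite{GZ} and, under second-moment conditions, to Budhiraja and Lee \cite{BL}; see also \cite{BDM1,Puh}. In multi-scale heavy traffic, the proof in \cite{DGX} rests on the moment bounds of Guang, Chen and Dai \cite{GCD}, which need $J+1$ moments to reach the last station. Related product-form limits are known for reentrant lines \cite{DH}, L\'evy-driven tree networks \cite{DKM} and RBMs \cite{GCDG}. The last paper observes a linear rate numerically and leaves it for future study. The work closest to Theorem~\ref{thm:block} is that of Chen, Dai and Guang \cite{CDG}. They introduced the blockwise regime and proved process-level limits, from prescribed initial conditions, under $2+\varepsilon$ moments. Our scale-separation argument follows their picture, and our result is the corresponding statement for the stationary distributions. The block description also agrees with the bottleneck decomposition heuristic of \cite{DNR}.

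Our proof of \eqref{eq:intro} combines the basic adjoint relationship (BAR) of \cite{BDM1,BDM2} with Stein's method. The station workloads, and the idea of removing one station at a time, come from \cite{DGX}. Compensating the queue lengths by residual times and using Palm inversion are devices taken from Braverman and Scully \cite{BS}; a similar correction appears in \cite{GCD}. Stein's method for the single-server queue is developed in \cite{GW,BS}. The new ingredient is a sharp estimate of the state of the network while a server is idle (Proposition~\ref{pro:ssc}). In \cite{DGX}, such terms are handled by H\"older's inequality, which costs more moments as the idle probability gets smaller. We use self-improving inequalities that need only second moments.

\section{Generalized Jackson networks}

We use the model of \cite{DGX}. The stations $\J=\{1,\dots,J\}$ are first-come-first-served single servers with unlimited buffers. Station $j$ has external interarrival times $T_{e,j}(i)/\alpha_j$ (none if $\alpha_j=0$), service times $T_{s,j}(i)/\mu_j$ and routing vectors $\Phi_j(i)$. A routing vector equals the unit vector $e^{(k)}$ with probability $P_{jk}$, and equals $0$ if the job leaves. These sequences are i.i.d.\ and mutually independent. The variables $T$ are nonnegative with mean one. We assume that $R=I-P'$ is invertible, where prime denotes transpose. We write $|\cdot|$ for the $\ell^1$ norm, $z_A$ and $R_{AB}$ for subvectors and submatrices, and $R_A=R_{AA}$.

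\medskip\noindent\textbf{Traffic equation.} Let $\lambda=R^{-1}\alpha$, and assume that all $\lambda_j>0$. Put $\rho_j=\lambda_j/\mu_j$ and $\delta_j=\mu_j-\lambda_j$.

\medskip\noindent\textbf{Markov process.} There is a \emph{clock} $c=(e,j)$ for each $j$ with $\alpha_j>0$, and a clock $c=(s,j)$ for each $j$. Its speed $\gamma_c$ and nominal rate $\nu_c$ are
\[
\gamma_{e,j}=\nu_{e,j}=\alpha_j,\qquad \gamma_{s,j}=\mu_j,\qquad \nu_{s,j}=\lambda_j .
\]
The state is $X=(Z,a)$, where $Z$ is the queue length vector and $a_c$ is the unitized residual time of clock $c$. Arrival clocks always run, and clock $(s,j)$ runs when $Z_j>0$. A running clock decreases at speed $\gamma_c$. At zero it \emph{rings}: the queue lengths are updated and $a_c$ is reset to a fresh copy of $T_c$. In particular, an idle server holds its next service time. Each ring is an \emph{event}, and simultaneous events are processed one at a time in a fixed order.

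\medskip\noindent\textbf{Compensated queue length.} Define
\[
\tZ=Z-\sum_{j:\alpha_j>0}a_{e,j}e^{(j)}+\sum_j a_{s,j}Re^{(j)},\qquad H=1+\sum_ca_c ,
\]
so that $|\tZ-Z|\le 2H$. Between events, $\tZ$ has velocity $-R\delta+\sum_l\mu_l\one(Z_l=0)Re^{(l)}$. When clock $c$ rings, $\tZ$ jumps by a fresh copy of
\[
\Delta_{e,j}=(1-T_{e,j})e^{(j)}\qquad\text{or}\qquad\Delta_{s,j}=\Phi_j-e^{(j)}+T_{s,j}Re^{(j)} .
\]
These jumps have mean zero. When they are square integrable, we put $\Sigma=\sum_c\nu_c\E[\Delta_c\Delta_c']$.

\section{Multi-scale heavy traffic and the main results}

We fix $\alpha$, $P$ and the laws of the $T_c$, and index the networks by $\delta\in(0,1]^J$. The upper limit $1$ is only a choice of time unit.

\begin{assumption}[Moment]\label{ass:mom}
$\E[T_c^2]<\infty$ for every clock $c$.
\end{assumption}

\begin{assumption}[Stability]\label{ass:st}
For each $\delta$, the Markov process has a stationary distribution.
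\end{assumption}

Sufficient conditions for Assumption~\ref{ass:st} are given in \cite{Dai}. It is in force throughout, and $X=(Z,a)$ has any stationary distribution; uniqueness is not needed. Constants $C$ may change from line to line. They depend on $\alpha$, $P$ and the laws of the $T_c$, but not on $\delta$ or on the stationary distribution chosen.

As in \cite{DGX}, let $w_{ij}$ solve $w_{ij}=P_{ij}+\sum_{k<j}P_{ik}w_{kj}$. It is the probability that a job leaving $i$ reaches $j$ through stations in $\{1,\dots,j-1\}$ only, and $w_{jj}<1$. The workload $W_j(z)=z_j+\sum_{k<j}w_{kj}z_k$ satisfies
\begin{equation}\label{eq:W}
W_j(Re^{(l)})=\begin{cases}0,&l<j,\\ 1-w_{jj},&l=j,\\ -w_{lj},&l>j.\end{cases}
\end{equation}
Define
\[
\sigma_j^2=\sum_c\nu_c\E\big[W_j(\Delta_c)^2\big],\qquad m_j=\frac{\sigma_j^2}{2(1-w_{jj})},\qquad d_j=\frac{m_j}{\lambda_j}.
\]
By \cite[Lemma A.3]{DGX}, these are the constants of that paper. With $c_{e,i}^2$ and $c_{s,i}^2$ the variances of $T_{e,i}$ and $T_{s,i}$,
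\begin{align*}
\sigma_j^2={}&\sum_{i<j}\alpha_i\big(w_{ij}^2c_{e,i}^2+w_{ij}(1-w_{ij})\big)+\sum_{i>j}\lambda_i\big(w_{ij}^2c_{s,i}^2+w_{ij}(1-w_{ij})\big)\\
&+\alpha_jc_{e,j}^2+\lambda_j\big((1-w_{jj})^2c_{s,j}^2+w_{jj}(1-w_{jj})\big).
\end{align*}
Let $\dW(V,V^*)$ be the supremum of $|\E h(V)-\E h(V^*)|$ over $1$-Lipschitz functions $h$. Convergence in $\dW$ is equivalent to convergence in distribution together with uniform integrability. Let $\epsilon$ be as in \eqref{eq:sep}, with $\epsilon=0$ if $J=1$, and put
\[
\Lambda=\sum_c\E\big[T_c^2\min(1,\delta_1T_c)\big],\qquad \Err=\epsilon+\Lambda .
\]

\begin{theorem}\label{thm:rate}
Suppose that Assumption~\ref{ass:mom} holds and all $d_j>0$. Then for every $\delta\in(0,1]^J$,
\begin{equation}\label{eq:rate}
\dW\Big(\big((1-\rho_j)Z_j\big)_{j\in\J},\,(d_jE_j)_{j\in\J}\Big)\le C(\epsilon+\Lambda).
\end{equation}
\end{theorem}

By dominated convergence, $\Lambda\to0$ as $\delta_1\to0$. If moments of order $p\in[2,3]$ are finite, then $\Lambda\le C\delta_1^{p-2}$. Taking $h$ to be a coordinate gives $|(1-\rho_j)\E Z_j-d_j|\le C\Err$, which justifies the approximation of the means used in \cite{DGX}.

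We now allow arbitrary loads. A sequence of vectors $\delta$ has \emph{blocks} $B_0,B_1,\dots,B_K$ if these sets partition $\J$, with $B_0$ possibly empty, and there are scales $r_1,\dots,r_K\to0$ with $r_{k+1}/r_k\to0$ such that
\[
\liminf\delta_j>0\quad(j\in B_0),\qquad \delta_j/r_k\to b_j\in(0,\infty)\quad(j\in B_k,\ k\ge1).
\]
Every sequence has a subsequence of this kind. For $k\ge1$, write $B=B_k$ and $A=B_0\cup\dots\cup B_{k-1}$, and define
\[
\Pi_kz=z_B-R_{BA}R_A^{-1}z_A,\qquad R_k=R_B-R_{BA}R_A^{-1}R_{AB},\qquad\Sigma_k=\Pi_k\Sigma\Pi_k' .
\]
Here $(I-R_k)'=P_{BB}+P_{BA}(I-P_{AA})^{-1}P_{AB}$ is again a transient routing matrix. It describes block $B$ when jobs pass instantly through $A$ and are lost on entering a later block. We write RBM$(\theta,\Sigma,R)$ for the RBM in the orthant with drift $\theta$, covariance matrix $\Sigma$ and reflection matrix $R$. The covariance matrix may be singular.

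\begin{theorem}\label{thm:block}
Suppose that Assumption~\ref{ass:mom} holds. Along any sequence with blocks $B_0,\dots,B_K$,
\[
\big(r_1Z_{B_1},\dots,r_KZ_{B_K}\big)\to(\zeta_1,\dots,\zeta_K)\quad\text{in }\dW .
\]
The vectors $\zeta_k$ are independent, and $\zeta_k$ has the unique stationary law of {\rm RBM}$(-R_kb_{B_k},\Sigma_k,R_k)$.
\end{theorem}

Under \eqref{eq:sep} we have $B_j=\{j\}$, $\Pi_j=W_j$, $R_j=1-w_{jj}$ and $\Sigma_j=\sigma_j^2$. Hence \eqref{eq:pf} holds in $\dW$ even when some $d_j$ vanish. The moment condition cannot be weakened.

\begin{theorem}\label{thm:nec}
If $(\delta_jZ_j)_{j\in\J}$ is tight along some sequence $\delta\to0$, then Assumption~\ref{ass:mom} holds.
\end{theorem}

Theorem~\ref{thm:block} has two further consequences.

\begin{corollary}\label{cor:unif}
Suppose that Assumption~\ref{ass:mom} holds, and let $Z^*$ have the stationary law of {\rm RBM}$(-R\delta,\Sigma,R)$. Then $\dW\big((\delta_jZ_j)_j,(\delta_jZ^*_j)_j\big)\to0$ as $|\delta|\to0$, with no condition on the ratios $\delta_i/\delta_j$.
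\end{corollary}

\begin{corollary}\label{cor:skew}
Suppose that Assumption~\ref{ass:mom} holds and $\Sigma$ is nonsingular. Consider a sequence with $\delta_1\ge\dots\ge\delta_J$, $\delta_1\to0$, and blocks $B_1,\dots,B_K$. Then \eqref{eq:pf} holds if and only if, for each $k$,
\begin{equation}\label{eq:skew}
\Sigma_k=R_k\Theta_k+\Theta_kR_k'\quad\text{for some diagonal matrix }\Theta_k .
\end{equation}
Otherwise the coordinates of the limit are not independent.
\end{corollary}

We do not obtain a rate in Theorem~\ref{thm:block}, and we do not track the dependence of $C$ on $J$. All of the results except Theorem~\ref{thm:nec} use the following bound, proved in Appendix~\ref{app:mom}.

\begin{proposition}\label{pro:mom}
Under Assumption~\ref{ass:mom}, the family $\{\delta_jZ_j: j\in\J,\ \delta\in(0,1]^J\}$ is uniformly integrable. In particular, $\E Z_j\le C/\delta_j$.
\end{proposition}

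\section{Sharpness of the error bound}

Let $D$ denote the left side of \eqref{eq:rate}, and suppose that $d_j>0$. The distance to the lattice $(1-\rho_j)\Z$ is a $1$-Lipschitz function that vanishes at $(1-\rho_j)Z_j$. Its mean at $d_jE_j$ is at least $\delta_j/C$. Thus, in every network,
\begin{equation}\label{eq:lattice}
D\ge\delta_j/C .
\end{equation}
So, with third moments, all $d_j>0$ and $\delta_j=b_jr^j$, the error $D$ is of exact order $r$. In the examples below, external arrival rates are one. Any other stations are isolated $M/M/1$ queues. Stationary distributions exist by Loynes's construction.

\medskip\noindent\textbf{The term $\Lambda$.} Let station 1 be an $M/G/1$ queue with any unitized service time $T$ of finite variance, so that $d_1=\E[T^2]/2$. Put $t=1-\rho_1$, $s=1-e^{-t}$ and
\[
\chi(y)=1-y+y^2/2-e^{-y}\ge y^2\min(1,y)/C\qquad(y\ge0).
\]
As $\delta_1\to0$, the Pollaczek--Khinchine formula gives
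\[
\E e^{-tZ_1}=\frac{ts\,\E e^{-s\rho_1T}}{\E e^{-s\rho_1T}-1+s}
=\frac{1+O(t)}{1+d_1-\E[\chi(s\rho_1T)]/(ts)+O(t)}\ge\frac1{1+d_1}+\frac{\Lambda}{C}-C\delta_1 .
\]
Since $e^{-x}$ is $1$-Lipschitz on $\R_+$, this and \eqref{eq:lattice} yield $D\ge\Lambda/C$ for small $\delta_1$.

\medskip\noindent\textbf{The term $\epsilon$.} Let stations $j$ and $j+1$ be in tandem, with Poisson input, deterministic services and $\delta_j\ge\delta_{j+1}$. Then $d_j=d_{j+1}=1/2$. If jobs arrive at times $t_i$ to an initially empty system, job $n$ leaves at time
\[
\max_{i\le l\le n}\Big(t_i+\frac{l-i+1}{\mu_j}+\frac{n-l+1}{\mu_{j+1}}\Big)=\frac1{\mu_j}+\max_{i\le n}\Big(t_i+\frac{n-i+1}{\mu_{j+1}}\Big).
\]
So its total wait is that of an $M/D/1$ queue with rate $\mu_{j+1}$, a classical observation \cite{Fri}. By Little's law,
\[
\E Z_{j+1}=\frac1{\mu_{j+1}}+\frac1{2\mu_{j+1}\delta_{j+1}}-\frac1{2\mu_j\delta_j},\qquad
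(1-\rho_{j+1})\E Z_{j+1}=\frac12-\frac{\delta_{j+1}}{2\delta_j}+O(\delta_j).
\]
With \eqref{eq:lattice} this gives $D\ge\delta_{j+1}/(C\delta_j)$. In particular, for ordered loads, \eqref{eq:sep} is the weakest separation under which \eqref{eq:pf} holds for all networks.

\medskip\noindent\textbf{The condition $d_j>0$.} Take two stations in tandem, with deterministic arrivals, exponential services at station 1 and deterministic services at station 2. Then $d_2=0$. Let $\delta=(r,\theta r)$ with $\theta\in(0,1)$ fixed. By Theorem~\ref{thm:block}, $rZ\to\zeta(0)$ in $\dW$ as $r\to0$, where $\zeta(\cdot)$ is a stationary RBM. Its first coordinate is a nondegenerate one-dimensional RBM whose law does not depend on $\theta$. Moreover, $\zeta_1(t)+\zeta_2(t)+\theta t$ is nondecreasing. Therefore
\[
\E\zeta_2(0)\ge\E\sup_{t\le1/\theta}\zeta_1(t)-\E\zeta_1(0)-1\to\infty\qquad(\theta\to0).
\]
But \eqref{eq:rate} would give $\theta\,\E\zeta_2(0)\le C\theta$. So the condition $d_j>0$ cannot be dropped from Theorem~\ref{thm:rate}.

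\section{Proof of Theorem~\ref{thm:rate}}

We begin with an outline. Let $\epsilon_1\in(0,1)$ be the constant of Proposition~\ref{pro:ssc} below. If $\epsilon>\epsilon_1$, then \eqref{eq:rate} follows from Proposition~\ref{pro:mom}. We may thus assume $\epsilon\le\epsilon_1$, so that $\delta_1>\dots>\delta_J$. Separating the cases $T_c\le1$ and $T_c>1$ shows that
\begin{equation}\label{eq:Lam}
\delta_1+\E\big[(1+T_c)^2\min\big(1,\delta_1(1+T_c)\big)\big]\le C\Lambda .
\end{equation}
Put $V_j=\delta_jW_j(\tZ)$. Proposition~\ref{pro:mom} and Lemma~\ref{lem:clock} below give $\E|V_j/\lambda_j-(1-\rho_j)Z_j|\le C\Err$. It therefore suffices to prove that $\dW((V_j)_j,(m_jE_j)_j)\le C\Err$. We replace the coordinates one at a time.

\begin{proposition}\label{pro:step}
Assume the hypotheses of Theorem~\ref{thm:rate} and $\epsilon\le\epsilon_1$. Let $h\in C^2(\R^{J-j+1})$ have first partial derivatives bounded by $1$ and second partial derivatives bounded by $C/\Err$. Then, with $E_j$ independent of $X$,
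\[
\big|\E h(V_j,V_{j+1},\dots,V_J)-\E h(m_jE_j,V_{j+1},\dots,V_J)\big|\le C\Err .
\]
\end{proposition}

By mollification, any $1$-Lipschitz function on $\R^J$ is uniformly within $C\Err$ of a function $h$ with these derivative bounds. Applying the proposition to $\E h(m_1E_1,\dots,m_{j-1}E_{j-1},\cdot)$ and summing over $j$ proves Theorem~\ref{thm:rate}.

\subsection{Basic adjoint relationship}

This subsection allows any $\delta\in(0,1]^J$, and uses Assumption~\ref{ass:mom} only where stated. The number of events in $(0,1]$ is dominated by a sum of renewal counts, so its moments are bounded uniformly in $\delta$. Let $\E_c$ and $\Prob_c$ refer to the Palm distribution at the rings of $c$. Under it, $X$ is the state just before the event and $X_+$ the state just after. The variables drawn at the event are independent of $X$. The BAR \cite{BDM1,BDM2} reads
\begin{equation}\label{eq:bar}
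-\sum_c\gamma_c\E\Big[\one(c\text{ runs})\frac{\partial f}{\partial a_c}(X)\Big]+\sum_c\nu_c\E_c\big[f(X_+)-f(X)\big]=0 .
\end{equation}
Here $f$ is continuous and piecewise $C^1$ in $a$, and it need not be bounded. It suffices that all the integrands have integrable positive parts, or that all have integrable negative parts. Indeed, the left side is then the mean of $f(X(1))-f(X(0))$. A difference of two identically distributed variables has mean zero whenever one of its parts is integrable, by truncation and monotone convergence. The choices $f=a_c$ and $f=z_j$ confirm that clock $c$ rings at rate $\nu_c$, and give
\begin{equation}\label{eq:idle}
\gamma_c\Prob(c\text{ runs})=\nu_c,\qquad \mu_j\Prob(Z_j=0)=\delta_j .
\end{equation}

For $\Psi\in C^1(\R^J)$, put $\Rem\Psi(y,\Delta)=\Psi(y+\Delta)-\Psi(y)-\nabla\Psi(y)\cdot\Delta$. Since $\E\Delta_c=0$, the choice $f=\Psi(\tZ)$ gives
\begin{equation}\label{eq:ito}
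\E\big[\nabla\Psi(\tZ)\cdot R\delta\big]=\sum_l\mu_l\E\big[\nabla\Psi(\tZ)\cdot Re^{(l)}\,\one(Z_l=0)\big]+\sum_c\nu_c\E_c\big[\Rem\Psi(\tZ,\Delta_c)\big].
\end{equation}
It is convenient to combine the time-stationary and Palm laws into one finite measure,
\[
\M=\E+\sum_c\E_c .
\]
Identity \eqref{eq:ito} holds if $\nabla\Psi$ is bounded. Under Assumption~\ref{ass:mom}, it also holds if $\nabla\Psi$ has linear growth and $\M[|\tZ|]<\infty$.

For $g$ on $\Z_+^J$, let $Dg(z)=\max\{|g(z')-g(z)|:z'\in\Z_+^J,\ |z'-z|\le2\}$. The next two lemmas are proved in Appendix~\ref{app:supp}.

\begin{lemma}\label{lem:clock}
The laws of $H$, for $\delta\in(0,1]^J$, are tight. Under Assumption~\ref{ass:mom} they are uniformly integrable, $\M[H]\le C$, and
\begin{align}
|\E_c\,g(Z)-\E g(Z)|&\le C\big(|\delta|\,\|g\|_\infty+\M[H\,Dg(Z)]\big)&&\text{for bounded }g,\label{eq:T1}\\
\M[g(Z)]&\le C\big(\E g(Z)+\|Dg\|_\infty\big)&&\text{for }g\ge0.\label{eq:T2}
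\end{align}
\end{lemma}

\begin{lemma}\label{lem:anti}
If $\delta_1\ge\dots\ge\delta_J$, then for all $c$, $j$ and $x>0$,
\[
\E\big[\min(|W_j(\Delta_c)|,x)^2\big]\;\Prob_c\big(|W_j(\tZ)|\le x\big)\le Cx\delta_j .
\]
\end{lemma}

Under Assumption~\ref{ass:mom}, \eqref{eq:T2} and Proposition~\ref{pro:mom} give $\M[Z_j]\le C/\delta_j$. The main estimate is the following, proved in Appendix~\ref{app:ssc}.

\begin{proposition}[State space collapse at the boundary]\label{pro:ssc}
Under the hypotheses of Theorem~\ref{thm:rate}, there is $\epsilon_1\in(0,1)$ such that, for $\epsilon\le\epsilon_1$ and every $l\in\J$,
\[
\E\Big[\Big(H+\sum_{k<l}Z_k\Big)\one(Z_l=0)\Big]\le C\Err .
\]
\end{proposition}

\subsection{Proof of Proposition~\ref{pro:step}}

Write the argument of $h$ as $(x,y)\in\R\times\R^{J-j}$, and let $V=(V_{j+1},\dots,V_J)$. Define
\[
g(x,y)=\E\big[h(m_jE_j,y)-h(x+m_jE_j,y)\big],\qquad f(x,y)=\int_0^xg(s,y)\,ds .
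\]
Integration by parts gives the Stein equation
\begin{equation}\label{eq:stein}
m_j\partial_xg(x,y)-g(x,y)=h(x,y)-\E h(m_jE_j,y).
\end{equation}
Directly from the definitions, $g$ is Lipschitz and
\[
|g|\le|x|,\qquad|\partial_xg|\le1,\qquad|\nabla_yf|\le C|x|,\qquad|\nabla_y^2f|\le C|x|/\Err .
\]
Since $m_j>0$, \eqref{eq:stein} shows that $\partial_xg$ is Lipschitz with constant $C$. We apply \eqref{eq:ito} to $\Psi(\tZ)=f(V_j,V)$ and estimate its three terms, using $\M[|V_j|]\le C$.

\emph{Drift.} By \eqref{eq:W}, $\delta_jW_j(R\delta)=\delta_j^2(1-w_{jj}+O(\epsilon))$, and $\delta_iW_i(R\delta)=O(\epsilon^2\delta_j^2)$ for $i>j$. The left side of \eqref{eq:ito} therefore equals $\delta_j^2\big((1-w_{jj})\E g(V_j,V)+O(\epsilon)\big)$.

\emph{Boundary.} The terms with $l<j$ vanish by \eqref{eq:W}. For $l\ge j$, on the event $\{Z_l=0\}$,
\[
|\nabla\Psi(\tZ)\cdot Re^{(l)}|\le C\delta_j|V_j|\le C\delta_j^2\Big(H+\sum_{k<l}Z_k\Big).
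\]
By Proposition~\ref{pro:ssc}, the boundary terms total $O(\delta_j^2\Err)$.

\emph{Jumps.} Expanding first in $y$ and then in $x$, we obtain
\begin{multline*}
\big|f(x+s,y+t)-f(x,y)-s\,g(x,y)-t\cdot\nabla_yf(x,y)-\tfrac12s^2\partial_xg(x,y)\big|\\
\le C\big(|x||t|^2/\Err+|s||t|+s^2\min(1,|s|+|t|)\big).
\end{multline*}
At a ring of $c$ we have $s=\delta_jW_j(\Delta_c)$ and $|t|\le C\epsilon\delta_j(1+T_c)$, and $(s,t)$ is independent of the state. By \eqref{eq:Lam}, the Palm expectation of the right side is at most $C\delta_j^2(\epsilon^2/\Err+\epsilon+\Lambda)\le C\delta_j^2\Err$.

As a function of $\tZ$, the quantity $\partial_xg(V_j,V)$ is bounded by $1$ and has Lipschitz constant at most $C\delta_j$. Replacing $\tZ$ by $Z$ in it costs $C\delta_j\M[H]$. So \eqref{eq:T1} gives $\E_c\,\partial_xg=\E\,\partial_xg+O(\delta_1)$. The jump terms therefore total
\[
\delta_j^2\big(\tfrac12\sigma_j^2\,\E\,\partial_xg(V_j,V)+O(\Err)\big).
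\]
Dividing \eqref{eq:ito} by $(1-w_{jj})\delta_j^2$ yields $\E[m_j\partial_xg(V_j,V)-g(V_j,V)]=O(\Err)$. By \eqref{eq:stein}, this is the claim. \qed

\section{Proofs of the remaining results}

We use the following fact \cite{HR}, \cite[Chapter 7]{CY}. Let $Q$ be a transient routing matrix and $R_*=I-Q'$. For each right-continuous path $x$ with left limits and $x(0)\ge0$, there is a unique pair $(z,y)$ such that $z=x+R_*y\ge0$, $y$ is nondecreasing from $0$, and $\int z_i\,dy_i=0$ for all $i$. Both $z$ and $y$ are Lipschitz functions of $x$ in the supremum norm on any bounded interval. They are continuous when $x$ is. An RBM is the path $z$ obtained from a Brownian input.

The next lemma is a case of a result of Kella and Ramasubramanian \cite{KR}. We include a short proof.

\begin{lemma}\label{lem:forget}
Let $x$ be continuous with $x(0)=0$ and $x(t)/t\to-R_*b$, where $b>0$. If $(z,y)$ and $(\bar z,\bar y)$ correspond to the inputs $z(0)+x$ and $\bar z(0)+x$, then $z(t)-\bar z(t)\to0$.
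\end{lemma}

\begin{proof}
Since $R_*^{-1}z\ge0$, every $y_i(t)$ tends to infinity. Let $v=R_*^{-1}\one$ and $\varrho=1-1/\max_iv_i$, so that $Q'v\le\varrho v$. Put
\[
p=R_*^{-1}(z-\bar z)=p(0)+y-\bar y,\qquad\varphi=\max_i(p_i)_+/v_i .
\]
At a point of increase of $y_i$ we have $z_i=0$, and hence $p_i\le(Q'p)_i\le\varrho v_i\varphi$. Elsewhere $p_i$ is nonincreasing. So, for $s<t$, the ratio $p_i(t)/v_i$ is at most $\varrho\sup_{[s,t]}\varphi$ if $y_i(t)>y_i(s)$, and at most $\varphi(s)$ otherwise. It follows that $\varphi$ is nonincreasing, and that $\varphi(t)\le\varrho\varphi(s)$ once every $y_i$ has increased on $[s,t]$. Thus $\varphi\to0$. The same argument applies to $-p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Run the network in stationarity. Let $Y_l(t)=\mu_l\int_0^t\one(Z_l(s)=0)\,ds$, and let $S(t)$ be the sum of the jumps of $\tZ$ in $(0,t]$. Fix $k\ge1$, let $A$ and $B$ be as in the definition of $\Pi_k$, and put $r=r_k$. For any process $F$, write $\hat F(t)=rF(t/r^2)$. Then
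\begin{equation}\label{eq:path}
\hat Z(t)=\hat Z(0)+\hat\xi(t)-R\delta t/r+R\hat Y(t),\qquad\sup_{t\le t_0}|\hat\xi(t)-\hat S(t)|\le 4\sup_{t\le t_0}\hat H(t),
\end{equation}
where the first identity defines $\hat\xi$. Also $\int\hat Z_l\,d\hat Y_l=0$.

\emph{Step 1: separation of scales.} Doob's inequality gives $\E\sup_{t\le t_0}|\hat S(t)|^2\le Ct_0$. For $x>0$, the expected number of variables exceeding $x/r$ that are drawn by time $t_0/r^2$ is $t_0r^{-2}\sum_c\nu_c\Prob(T_c>x/r)$, which tends to zero. As $H(0)$ is tight, $\sup_{t\le t_0}\hat H(t)\to0$ in probability.

On $[s,s+h]$, compare $\hat Z$ with the constant path $(0,\hat Z_{A^c}(s))$, whose regulator is $(\delta_A(t-s)/r,0)$. Since $|\delta_{A^c}|=O(r)$, the Lipschitz property gives
\begin{multline}\label{eq:lip}
\sup_{s\le t\le s+h}\Big(|\hat Z_A(t)|+|\hat Z_{A^c}(t)-\hat Z_{A^c}(s)|+\big|\hat Y(t)-\hat Y(s)-\delta(t-s)/r\big|\Big)\\
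\le C'\Big(|\hat Z_A(s)|+\sup_{s\le t\le s+h}|\hat\xi(t)-\hat\xi(s)|+h\Big),
\end{multline}
with $C'$ constant along the sequence. By Proposition~\ref{pro:mom}, $\E|\hat Z_A(s)|\to0$ for each $s$. So for $s=0$, the left side of \eqref{eq:lip} is tight. This has two consequences.

First, the vector $\Xi(t)=(r_{k'}Z_{B_{k'}}(t/r^2))_{k'>k}$ of later blocks satisfies $\Xi(t)-\Xi(0)\to0$ in probability.

Second, the unitized time consumed by clock $(s,l)$ up to time $t/r^2$, multiplied by $r^2$, is $\mu_lt-r\hat Y_l(t)$. This tends to $\lambda_lt$ in probability. By the law of large numbers, $r^2$ times the number of rings of any clock $c$ by time $t/r^2$ tends to $\nu_ct$. Now $S$ is a sum of independent random walks, one for each clock, evaluated at these counts. The walks are independent of $X(0)$. By Donsker's theorem and a random time change, $\hat\xi$ converges to a driftless Brownian motion $\xi$ with covariance $\Sigma$. The convergence is joint with any weakly convergent function of $X(0)$, and $\xi$ is independent of the limit of that function.

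Applying \eqref{eq:lip} on the intervals of a grid with mesh $h$, and then letting $h\to0$, shows that $\sup_{t\le t_0}|\hat Z_A(t)|\to0$ in probability.

\emph{Step 2: the limit of one block.} We have $\Pi_kRe^{(l)}=0$ for $l\in A$, and $\Pi_kRe^{(l)}=R_ke^{(l)}$ for $l\in B$. For $l$ in a later block, \eqref{eq:idle} gives $\E\hat Y_l(t_0)=t_0\delta_l/r\to0$. Multiplying \eqref{eq:path} by $\Pi_k$, we get
\[
\hat Z_B(t)=\hat Z_B(0)+\Pi_k\hat\xi(t)-R_kb_Bt+R_k\hat Y_B(t)+o(1),
\]
where the error tends to zero in probability, uniformly on bounded intervals. By Proposition~\ref{pro:mom}, $(\hat Z_B(0),\Xi(0))$ is tight. Let $(\zeta,\Xi)$ be a subsequential limit. Let $\Gamma$ be the reflection map of $R_k$, and put $x(t)=\Pi_k\xi(t)-R_kb_Bt$. Continuity of $\Gamma$ and stationarity give
\[
\big(\Gamma(\zeta+x)(t),\,\Xi\big)\overset{d}{=}(\zeta,\Xi)\qquad\text{for every }t,
\]
where $x$ is independent of $(\zeta,\Xi)$.

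\emph{Step 3: independence.} The last identity shows that the law of $\zeta$ is stationary for the RBM. By Lemma~\ref{lem:forget}, it is the only stationary law, and $(\Gamma(x)(t),\Xi)\Rightarrow(\zeta,\Xi)$ as $t\to\infty$. The two components on the left are independent, so $\zeta$ and $\Xi$ are independent. This holds for every $k$, which identifies the weak limit. Proposition~\ref{pro:mom} upgrades the convergence to $\dW$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Pass to a subsequence and relabel so that $\delta_1\ge\dots\ge\delta_J$. Suppose that a clock $c$ at station $j$ has infinite variance. Up to a bounded term, $W_j(\Delta_c)$ equals $-T_c$ or $(1-w_{jj})T_c$, so it has infinite variance too. Lemma~\ref{lem:anti} with $x=y/\delta_j$ gives
\begin{equation}\label{eq:escape}
\Prob_c\big(\delta_j|W_j(\tZ)|\le y\big)\to0\qquad\text{for every }y>0.
\end{equation}
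On the other hand, $\delta_j|W_j(\tZ)|\le\sum_{k\le j}\delta_kZ_k+2H$ is tight under $\Prob$. All the values taken by $\tZ$ at events in $(0,1]$ lie within distance $C+\sum|\Delta|$ of $\tZ(0)$, where the sum is over those events and has bounded mean. The number of these events has bounded second moment. By the Cauchy--Schwarz inequality, $\delta_jW_j(\tZ)$ is then tight under $\Prob_c$. This contradicts \eqref{eq:escape}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unif}]
It suffices to treat a sequence $\delta^{(n)}\to0$ that has blocks. Fix $n$ and apply Theorem~\ref{thm:block}, with a single block, to $t\delta^{(n)}$ as $t\downarrow0$. This gives $t_n\in(0,1]$ for which the scaled queue length vector of network $t_n\delta^{(n)}$ is within $1/n$ in $\dW$ of $(\delta_j^{(n)}Z_j^*)_j$, where $Z^*$ corresponds to $\delta^{(n)}$. The sequences $\delta^{(n)}$ and $t_n\delta^{(n)}$ have the same blocks and the same $b$. By Theorem~\ref{thm:block}, their scaled queue length vectors have the same limit.
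\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:skew}]
Each $\Sigma_k$ is nonsingular, since $\Pi_k$ has full row rank. Harrison and Williams \cite[Section 9]{HW} proved that the stationary law of RBM$(-R_kb_{B_k},\Sigma_k,R_k)$ has independent coordinates if and only if \eqref{eq:skew} holds. In that case coordinate $j$ is exponential with mean $(\Theta_k)_{jj}/b_j$.

It remains to check that $(\Theta_k)_{jj}=m_j$; compare \cite[Remark 1]{GCDG}. The blocks are consecutive intervals of $\J$. Let $j\in B=B_k$ and write $W_j(z)=\omega'z$. By \eqref{eq:W}, $\omega'=\omega_B'\Pi_k$. Hence
\[
\sigma_j^2=\omega_B'\Sigma_k\omega_B=2\sum_{l\in B}W_j(Re^{(l)})(\Theta_k)_{ll}\,\omega_l=2(1-w_{jj})(\Theta_k)_{jj}.\qedhere
\]
\end{proof}

\appendix

\section{Supporting lemmas}\label{app:supp}

The service time held by an idle server was drawn at its last completion, and has no effect on the network until the next service starts. Every station completes infinitely many services, because $\lambda_l>0$. Looking at the stationary process at a late time, we conclude that for nonnegative $h$ and $g$,
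\begin{equation}\label{eq:fresh}
\M\big[h(a_{s,l})g(Z)\one(Z_l=0)\big]=\E[h(T_{s,l})]\;\M\big[g(Z)\one(Z_l=0)\big].
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:clock}]
Taking $f=(a_c-x)_+$ and $f=(a_c-x)_+^2$ in \eqref{eq:bar} gives
\[
\Prob(a_c>x,\ c\text{ runs})\le\E(T_c-x)_+,\qquad 2\,\E[(a_c-x)_+\one(c\text{ runs})]\le\E(T_c-x)_+^2 .
\]
Together with \eqref{eq:fresh}, these prove tightness and, under Assumption~\ref{ass:mom}, uniform integrability. For $c\ne c'$, the choice $f=a_ca_{c'}$ gives
\[
\nu_c\E_c[a_{c'}]+\nu_{c'}\E_{c'}[a_c]\le\gamma_c\E a_{c'}+\gamma_{c'}\E a_c .
\]
Since $a_c=0$ under $\Prob_c$, we obtain $\M[H]\le C$. Finally, for bounded $g$, the choice $f=a_cg(z)$ gives
\[
\nu_c\E_c\,g(Z_+)=\gamma_c\E[g(Z)\one(c\text{ runs})]-\sum_{c'\ne c}\nu_{c'}\E_{c'}\big[a_c\big(g(Z_+)-g(Z)\big)\big].
\]
As $|Z_+-Z|\le2$, this and \eqref{eq:idle} yield $\big|\E_c\,g(Z)-\E[g(Z)\mid c\text{ runs}]\big|\le C\,\M[H\,Dg(Z)]$. Now \eqref{eq:T1} follows from $\Prob(c\text{ does not run})\le C|\delta|$. Inequality \eqref{eq:T2} follows from $\Prob(c\text{ runs})\ge1/C$, by truncating $g$.
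\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:anti}]
Let $\varphi$ be the convex function with $\varphi(0)=0$ and $\varphi'(s)=\max(-2x,\min(s,2x))$. Apply \eqref{eq:ito} to $\Psi=\varphi\circ W_j$. By \eqref{eq:W} and \eqref{eq:idle}, the drift and boundary terms are at most $Cx\sum_{l\ge j}\delta_l\le Cx\delta_j$ in absolute value. By convexity, $\Rem\Psi\ge0$. Since $\varphi''=1$ on $(-2x,2x)$, we have $\Rem\Psi(y,\Delta)\ge\frac12\min(|W_j(\Delta)|,x)^2$ whenever $|W_j(y)|\le x$. The claim follows because $\Delta_c$ is independent of $\tZ$ under $\Prob_c$.
\end{proof}

We next construct a Lyapunov function for the stations $A=\{1,\dots,k\}$. It is a smoothing of a weighted maximum of workloads, a familiar Lyapunov function for fluid networks. Let $v=R_A^{-1}\one\ge\one$ and $M=\max_lv_l$. For $y\in\R^J$ and $u\in\R$, define
\begin{gather*}
x_l(y)=(R_A^{-1}y_A)_l/v_l\quad(l\in A),\qquad U(y)=\max_{l\in A}x_l(y),\\
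F(y,u)=\min_{t\in\R}\Big\{(t-u)^2+M\sum_{l\in A}(x_l(y)-t)_+^2\Big\},\qquad G=-\partial_uF .
\end{gather*}
Since $R_A^{-1}\ge I$ entrywise,
\begin{equation}\label{eq:U}
|z_A|\le|v|\,U(z)\le C|z_A|\qquad(z\ge0).
\end{equation}

\begin{lemma}\label{lem:lyap}
There is $\epsilon_0\in(0,1)$, depending only on $P$, for which the following hold.
\begin{enumerate}
\item[(a)] $F$ has a Lipschitz gradient, $|\nabla F|\le C\sqrt F$, and $F=0$ where $U\le u$. Moreover, $(U-u)_+\le G\le2(U-u)_+$.
\item[(b)] If $l\notin A$, then $\nabla_yF\cdot Re^{(l)}\le0$. If $l\in A$, $y\ge0$, $y_l=0$ and $u\ge0$, then $\nabla_yF\cdot Re^{(l)}=0$.
\item[(c)] If $\delta_1\ge\dots\ge\delta_J$, and either $k=J$ or $\delta_{k+1}\le\epsilon_0\delta_k$, then $\nabla_yF\cdot R\delta\ge\delta_kG/(2M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$F$ is the squared Euclidean distance from $(\sqrt M x(y),u)$ to the closed convex cone $\{(\sqrt Mx,t):\max_lx_l\le t\}$. This gives the first sentence of (a). The minimizer $t^*$ solves $t^*-u=M\sum_l(x_l-t^*)_+$, so
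\begin{equation}\label{eq:tstar}
\max\Big(u,\frac{u+MU}{1+M}\Big)\le t^*\le\max(u,U).
\end{equation}
Put $\pi_l=2M(x_l-t^*)_+$. Then $\nabla_yF\cdot\xi=\sum_l\pi_lx_l(\xi)$ and $G=2(t^*-u)=\sum_l\pi_l$. Since $M\ge1$, \eqref{eq:tstar} completes the proof of (a).

For $l\in A$ we have $x(Re^{(l)})=e^{(l)}/v_l$, and for $l\notin A$ we have $x(Re^{(l)})\le0$. This proves the first claim of (b). It also gives $x_l(R\delta)\ge\delta_k/M-C\sum_{i>k}\delta_i$, which proves (c).

Finally, let $l\in A$, $y\ge0$, $y_l=0$ and $u\ge0$. The vector $p=R_A^{-1}y_A$ satisfies $p_l=(P_{AA}'p)_l\le U(P_{AA}'v)_l=U(v_l-1)$. Hence $x_l\le(1-1/M)U\le MU/(1+M)\le t^*$, and so $\pi_l=0$.
\end{proof}

\section{Uniform moment bound}\label{app:mom}

\begin{proof}[Proof of Proposition~\ref{pro:mom}]
There are finitely many orderings, so we may assume that $\delta_1\ge\dots\ge\delta_J$. Given $j$, let $k$ be the first index $k\ge j$ such that $k=J$ or $\delta_{k+1}\le\epsilon_0\delta_k$. Then $\delta_k\ge\epsilon_0^J\delta_j$. Take $A=\{1,\dots,k\}$, fix $u\ge0$, and let $\Psi=F(\cdot,u)$.

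By Lemma~\ref{lem:lyap}(a) and (b), and $|\tZ-Z|\le2H$,
\begin{align*}
\nabla\Psi(\tZ)\cdot Re^{(l)}\,\one(Z_l=0)&\le CH\,\one(U(\tZ)>u),\\
\Rem\Psi(\tZ,\Delta)&\le C|\Delta|^2\,\one\big(U(\tZ)+C|\Delta|>u\big).
\end{align*}
The function $\Psi_n=n(1-e^{-\Psi/n})$ has the bounded gradient $e^{-\Psi/n}\nabla\Psi$. By concavity, $\Rem\Psi_n\le e^{-\Psi/n}\Rem\Psi$. Apply \eqref{eq:ito} to $\Psi_n$, use Lemma~\ref{lem:lyap}(c), and let $n\to\infty$. Monotone convergence gives
\begin{equation}\label{eq:mom}
\delta_k\E\big(U(\tZ)-u\big)_+\le C\,\E\big[H\one(U(\tZ)>u)\big]+C\sum_c\E_c\big[|\Delta_c|^2\one\big(U(\tZ)+C|\Delta_c|>u\big)\big].
\end{equation}
With $u=0$, this shows that $\delta_k\E[U(\tZ)_+]\le C$. Lemma~\ref{lem:clock} then gives $\delta_k\M[U(\tZ)_+]\le C$.

Now take $u=y/\delta_k\ge y$. By Markov's inequality, $\M(U(\tZ)>u/2)\le C/y$. Since $H$ is uniformly integrable and $\E|\Delta_c|^2<\infty$, the right side of \eqref{eq:mom} tends to zero as $y\to\infty$, uniformly in $\delta$. So $\delta_kU(\tZ)_+$ is uniformly integrable. Finally, $\delta_jZ_j\le C(\delta_kU(\tZ)_++H)$ by \eqref{eq:U}.
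\end{proof}

\section{State space collapse}\label{app:ssc}

In this appendix the hypotheses of Theorem~\ref{thm:rate} hold, and $\epsilon\le\epsilon_1$. We choose $\epsilon_1\le\epsilon_0$ so that $\epsilon_1\le1/(4M)$ for each set $A=\{1,\dots,k\}$. We abbreviate $W_j=W_j(Z)$, and put
\[
\Bd=\sum_l\E[H\one(Z_l=0)],\qquad\beta_j=\E\Big[\sum_{k<j}Z_k\,\one(Z_j=0)\Big],\qquad\tau(L)=\max_c\E\big[T_c(1+T_c)\one(T_c>L)\big].
\]
These quantities are finite, and $\tau(L)\to0$ as $L\to\infty$. We must show that $\Bd+\sum_j\beta_j\le C\Err$.

The first lemma bounds the contribution of long residual times to a rare event, by looking back to the moment when the clock was started.

\begin{lemma}\label{lem:run}
Let $\psi$ be an $\ell$-Lipschitz function on $\Z_+^J$ such that
\[
\M(\psi(Z)\le y)\le\theta_0+\theta_1\min(1,\delta_1y)\qquad\text{for all }y\ge0 .
\]
Then for every clock $c$ and every $L\ge0$,
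\[
\M\big[a_c\one(a_c>L)\one(\psi(Z)\le0)\big]\le C\big(\theta_0\tau(L)+\theta_1\Lambda\big),
\]
where $C$ may depend on $\ell$ but not on $L$, $\theta_0$ or $\theta_1$.
\end{lemma}

\begin{proof}
By \eqref{eq:fresh}, the states in which $c$ does not run contribute at most $\theta_0\tau(L)$.

A \emph{run} of $c$ is the period during which it consumes one variable $T$. It lasts $T/\gamma_c$ time units. It starts at an event, namely the previous ring of $c$ or the arrival of a job at the empty station. Each event starts at most one run of $c$. Let $Z^0$ be the queue length vector just before the starting event.

Let $\bar\gamma$ be a bound, uniform in $\delta$, on the ratio of any two speeds. For $c'\ne c$, let $T'_1,T'_2,\dots$ be the variables that $c'$ draws after the starting event. During the run, $c'$ rings at most $1+\max\{n\ge0:T_1'+\dots+T_n'\le\bar\gamma T\}$ times. Let $N$ be $2+T$ plus the sum of these bounds. Then $N$ exceeds the number of events in the run, including the first and the last. The pair $(T,N)$ is independent of $Z^0$, and $\E[N^2\mid T]\le C(1+T)^2$.

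Throughout the run, $a_c\le T$ and $\psi(Z)\ge\psi(Z^0)-2\ell N$. By Palm inversion \cite[Chapter 1]{BB}, the remaining contribution equals the expected amount accumulated, in time and at events, during the runs that start in $(0,1]$. One run accumulates at most $CTN\one(T>L)\one(\psi(Z^0)\le2\ell N)$. The intensity measure of $Z^0$ over the starts of runs is at most $C$ times the distribution of $Z$ under $\M$. The contribution is therefore at most
\[
C\,\E\Big[TN\one(T>L)\big(\theta_0+\theta_1\min(1,2\ell\delta_1N)\big)\Big].
\]
Now $\E[N\mid T]\le C(1+T)$, and $\E[N\min(1,\delta_1N)\mid T]\le C(1+T)\min(1,\delta_1(1+T))$. The claim follows from \eqref{eq:Lam}.
\end{proof}

The second lemma shows that a workload is rarely small.

\begin{lemma}\label{lem:small}
For all $j$ and $x\ge0$, $\M(W_j\le x)\le C(\delta_jx+\Lambda)$.
\end{lemma}

\begin{proof}
Put $q(x)=\M(W_j\le x)$ and $n(x)=\M[H\one(W_j\le x)]$. Since $\sigma_j>0$, there is a clock $c$ for which $W_j(\Delta_c)$ is not almost surely zero. For $x\ge2$, Lemma~\ref{lem:anti} gives
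\[
\Prob_c(W_j\le2x)\le\Prob_c\big(|W_j(\tZ)|\le3x\big)+\Prob_c(W_j\le2x,\ 2H>x)\le C\delta_jx+Cn(3x)/x .
\]
The function $g=\min(1,(2-W_j/x)_+)$ lies between $\one(W_j\le x)$ and $\one(W_j\le2x)$, and $Dg\le(2/x)\one(W_j\le3x)$. We use \eqref{eq:T1} to pass from $\E_c$ to $\E$, and again to pass to the other Palm laws. This yields
\begin{equation}\label{eq:q}
q(x)\le C\big(\delta_jx+\Lambda+n(3x)/x\big)\qquad(x\ge2).
\end{equation}
For $x_0\ge2$, let $Q=\sup_{x\ge x_0}q(x)/(\delta_jx+\Lambda)$, which is finite. Since $q\le C$, we have for $x\ge x_0$ and $y\ge0$
\[
q(3x+y)\le3Q(\delta_jx+\Lambda)+(Q+C)\min(1,\delta_1y).
\]
Lemma~\ref{lem:run}, with $\psi=W_j-3x$ and $L=0$, gives $n(3x)\le C(Q+1)(\delta_jx+\Lambda)$. Substituting in \eqref{eq:q}, we find $Q\le C+C(Q+1)/x_0$, where $C$ does not depend on $x_0$. Choosing $x_0=2C+2$ bounds $Q$. For $x<x_0$, use $q(x)\le q(x_0)$ and $\delta_j\le C\Lambda$.
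\end{proof}

For $j\ge2$, let $U_j=U(Z)$ be defined from $A=\{1,\dots,j-1\}$, and let $\kappa_j=|v|\ge1$ for this set. Put $U_1=0$ and $\kappa_1=1$. By \eqref{eq:U},
\begin{equation}\label{eq:face}
W_j\le\sum_{k<j}Z_k\le\kappa_jU_j\qquad\text{on }\{Z_j=0\}.
\end{equation}
The third lemma shows that $W_j$ is rarely comparable to the content of the lighter stations.

\begin{lemma}\label{lem:cone}
For all $j$, $\ \beta_j+\M(W_j\le2\kappa_jU_j)\le C(\Err+\Bd)$.
\end{lemma}

\begin{proof}
For $j=1$ this follows from Lemma~\ref{lem:small}. Fix $j\ge2$ and write $U=U_j$ and $\eta=\delta_{j-1}$. For $\kappa\ge1$, put
\[
p(\kappa)=\M(W_j\le\kappa U),\qquad\Err_j=\Err+\Bd+\sum_{l>j}\beta_l .
\]
We apply \eqref{eq:ito} to $\Psi(y)=F(y,W_j(y)/\kappa)$, whose gradient is Lipschitz uniformly in $\kappa\ge1$. The constants below do not depend on $\kappa$.

\emph{Drift and boundary.} Replacing $\tZ$ by $Z$ in these terms costs at most $C(\delta_1+\Bd)$. Write $G=G(Z,W_j/\kappa)$, so that $\nabla\Psi(Z)\cdot\xi=\nabla_yF\cdot\xi-GW_j(\xi)/\kappa$. We have $W_j(R\delta)\le\delta_j\le\eta/(4M)$. So Lemma~\ref{lem:lyap} and \eqref{eq:W} give $\nabla\Psi(Z)\cdot R\delta\ge\eta G/(4M)$ and, on $\{Z_l=0\}$,
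\[
\nabla\Psi(Z)\cdot Re^{(l)}\le\begin{cases}0,&l<j,\\-(1-w_{jj})G/\kappa,&l=j,\\ 2U\le C\sum_{k<l}Z_k,&l>j.\end{cases}
\]

\emph{Jumps.} Always $\Rem\Psi(\tZ,\Delta)\le C|\Delta|^2$. For a suitable constant $C_1$, the remainder vanishes if $|\Delta|\le1/\eta$, $H\le1/\eta$ and $W_j/\kappa>U+C_1/\eta$, because then $\Psi$ vanishes at both $\tZ$ and $\tZ+\Delta$. The failure of the first condition contributes at most $C\Lambda$, by \eqref{eq:Lam}. The failure of the second contributes at most $C\eta$, by Markov's inequality. By Lemma~\ref{lem:small}, the failure of the third contributes at most a constant times
\[
p(2\kappa)+\M(W_j\le2C_1\kappa/\eta)\le p(2\kappa)+C(\kappa\epsilon+\Lambda).
\]
Collecting terms, we obtain
\begin{equation}\label{eq:key}
\eta\,\E(U-W_j/\kappa)_++\kappa^{-1}\E\big[(U-W_j/\kappa)_+\one(Z_j=0)\big]\le C\big(p(2\kappa)+\kappa\Err_j\big).
\end{equation}

\emph{Closing the inequality.} Let $L\ge1$. If $L\kappa/\eta<W_j\le\kappa U$, then $U-W_j/(2\kappa)\ge L/(2\eta)$. Hence
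\[
p(\kappa)\le\M(W_j\le L\kappa/\eta)+\frac{2\eta}{L}\,\M\big[(U-W_j/(2\kappa))_+\big].
\]
We bound the first term by Lemma~\ref{lem:small}. We bound the second by \eqref{eq:T2} and then by \eqref{eq:key} with $2\kappa$ in place of $\kappa$. This gives
\[
p(\kappa)\le CL\kappa\Err_j+(C/L)\,p(4\kappa).
\]
Fix $L$ so that $C/L\le1/8$, and iterate. Since $p$ is bounded,
\[
p(\kappa)\le CL\kappa\Err_j\sum_{i\ge0}(4/8)^i\le C\kappa\Err_j .
\]
Now take $\kappa=2\kappa_j$ in \eqref{eq:key}. By \eqref{eq:face}, $U-W_j/\kappa\ge\sum_{k<j}Z_k/\kappa$ on $\{Z_j=0\}$. Therefore $\beta_j+p(2\kappa_j)\le C\Err_j$. Downward induction from $j=J$ removes the sum $\sum_{l>j}\beta_l$ from $\Err_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:ssc}]
Let $\psi_l(Z)=W_l-\kappa_lU_l$. By \eqref{eq:face}, $\psi_l(Z)\le0$ on $\{Z_l=0\}$. If $\psi_l(Z)\le y$, then $W_l\le2y$ or $W_l\le2\kappa_lU_l$. Lemmas~\ref{lem:small} and \ref{lem:cone} therefore give
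\[
\M(\psi_l(Z)\le y)\le C(\Err+\Bd)+C\min(1,\delta_1y)\qquad(y\ge0).
\]
Split each $a_c$ at a level $L$. By \eqref{eq:idle} and Lemma~\ref{lem:run},
\[
\Bd\le C(1+L)\delta_1+C\tau(L)(\Err+\Bd)+C\Lambda ,
\]
where $C$ does not depend on $L$. Choose $L$ so that $C\tau(L)\le1/2$. Then $\Bd\le C\Err$, and Lemma~\ref{lem:cone} gives $\beta_l\le C\Err$ for every $l$.
\end{proof}

\end{document}
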